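\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\entr}[1]{\mathcal H(#1)}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\bl}{\mathord{\diamond}}

\title{Walls and entropies in cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show by a short direct construction that, in every dimension, the finite topological entropies of cellular automata are the nonnegative $\Sigma_2$ numbers. In dimension two, this reproves a theorem of Guillon and Zinoviadis. In dimension one, it contains their realization of all right-computable numbers, and it disproves their statement that no other value occurs.
\end{abstract}

\section*{Introduction}

A cellular automaton (CA) updates all the cells of a grid by the same finite rule, and its entropy is the rate at which new information shows up in finite windows of the grid. No algorithm computes this rate from the rule \cite{chk}, and its possible values are best described in terms of computability. M.~Hochman and T.~Meyerovitch proved that the entropies of multidimensional subshifts of finite type are the nonnegative right-computable, or $\Pi_1$, numbers \cite{hm}. For CA of dimension at least three, Hochman obtained the larger class $\Sigma_2$ \cite{hochman}. P.~Guillon and Ch.~Zinoviadis then stated that the answer is $\Pi_1$ in dimension one and $\Sigma_2$ in dimension two \cite{gz}. Their construction is the only one we know of in these dimensions. It combines a deterministic version of Robinson's tiling \cite{robinson,kari} with a self-simulating hierarchy \cite{gacs}, and both must be shown to have zero entropy.

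The proof given here uses no tiling and no self-simulation. It also shows that \emph{the one-dimensional characterization is false as stated}, although it is still quoted \cite{torma,cdkm}: the answer is $\Sigma_2$ in dimension one too. We prove this corrected statement, and with it all the rest of the two main theorems of \cite{gz}.

The idea is to send two streams of data, from the left and from the right, into a wall of arbitrary finite width. The wall limits one stream to a rate that is written in it, and a Turing machine destroys the configuration if this rate is too high. The computation is driven from the left end of the wall, so it is eventually periodic in each cell and costs no entropy. Where no such end exists, the computation may behave arbitrarily. This is harmless, because a window that does not span the wall sees at most one stream.

Several ingredients are borrowed. Encoding a number as a density along dyadic levels, and turning that density into entropy, comes from \cite{hm,gz}. Spreading error states are used in \cite{kari,chk}, and slowing down by a clock in \cite{meyerovitch}. Two colliding streams add their entropies in the Greenberg--Hastings model \cite{ds,kru}. Thinning out computations to make room for longer ones is familiar from \cite{robinson}, and viewing a diagram as an iterated transducer from \cite{kari96}. Placing active slices between two inert half-spaces is an idea of \cite{gz}.

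Section~\ref{s:prelim} sets up the notions and Section~\ref{s:results} states the results. Section~\ref{s:constr} treats dimension one, and Section~\ref{s:2d} deduces the other dimensions from it.

\section{Preliminaries}\label{s:prelim}

\subsection{Symbolic dynamics}

We write $\N=\{0,1,\ldots\}$ and $\R_+=[0,\infty[$, and take logarithms in base $2$. Let $C$ be a finite alphabet. For a nonempty $Y\subset C^\N$, let $\K_T(Y)$ count the words of length $T$ that occur, at any position, in elements of $Y$. The \dfn{entropy} of $Y$ is
\[\entr Y=\lim_{T\to\infty}\frac{\log\K_T(Y)}T=\inf_{T\ge1}\frac{\log\K_T(Y)}T .\]
For a single sequence $y$, we abbreviate $\{y\}$ to $y$. We call $Y$ a \dfn{subshift} if it is closed and the shift maps it into itself.

The only substantial theorem that we import is the variational principle \cite[Corollary~8.6.1]{walters}: the entropy of a subshift is the supremum of the entropies $h_\mu$ of its ergodic shift-invariant probability measures $\mu$. It allows us to study one orbit at a time.

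\begin{lemma}\label{l:orbit}
Every subshift $Y$ satisfies $\entr Y=\sup_{y\in Y}\entr y$.
\end{lemma}
\begin{proof}
Clearly $\entr y\le\entr Y$. If $\mu$ is ergodic, then $\mu$-almost every $y\in Y$ contains all the words of positive measure. At most $\K_T(y)$ words of length $T$ thus have positive measure, whence $h_\mu\le\entr y$.
\qed\end{proof}

\subsection{Cellular automata and errors}

A $d$-dimensional ($d$D) \dfn{CA} is a map $F:A^{\Z^d}\to A^{\Z^d}$, with $A$ finite, in which each cell obtains its new state by applying one fixed rule to the states within some distance $r$, the \dfn{radius}. A \dfn{window} is a finite box $W\subset\Z^d$. The \dfn{column} of a configuration $x$ in $W$ is the sequence $(F^t(x)|_W)_{t\in\N}$. These columns form a subshift $\tau_W(F)$ over $A^W$, called a \dfn{trace}. Its entropy is nondecreasing in $W$, and the \dfn{entropy} of $F$ is, as in \cite{gz},
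\[\entr F=\sup_W\entr{\tau_W(F)}.\]

We will describe CA by an update rule and a finite list of finite patterns called \dfn{errors}. It is then understood that a fresh state $\bot$ is added, and that the radius $r\ge1$ is large enough for both the rule and the errors. A cell that sees an error or a $\bot$ within distance $r$ becomes $\bot$, and every other cell follows the rule. A configuration is \dfn{safe} if its orbit contains no error and no $\bot$. Since $\bot$ spreads, the columns of all other configurations are eventually constant. Hence, by Lemma~\ref{l:orbit},
\begin{equation}\label{e:safe}
\entr F=\sup\{\entr y\mid y\text{ is a column of a safe configuration}\}.
\end{equation}

\begin{lemma}\label{l:slow}
If $F$ is a 1D CA and $N\ge1$ an integer, then some 1D CA has entropy $\entr F/N$.
\end{lemma}
\begin{proof}
Give each cell a clock in $\Z/N\Z$ that is incremented at every step. The cell applies the rule of $F$ when its clock shows $0$, and waits otherwise. Two neighbors with different clocks form an error. The safe configurations are those in which all clocks agree. Up to a finite prefix, their columns are exactly the columns $y$ of $F$ with each letter repeated $N$ times and tagged by the clock. Such a sequence $y'$ satisfies $\K_T(y)\le\K_{NT}(y')\le N\K_{T+1}(y)$, so $\entr{y'}=\entr y/N$. Apply \eqref{e:safe} and Lemma~\ref{l:orbit}.
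\qed\end{proof}

\subsection{Effectiveness}

A real number is $\Pi_1$ if it is the infimum of a computable sequence of rationals. It is $\Sigma_2$ if it is the limit of a nondecreasing sequence $\beta_n=\inf_m q_{n,m}$, where $(q_{n,m})$ is a computable family of rationals (see \cite{zw}). The class $\Sigma_2$ is stable under adding rationals and multiplying by positive rationals.

The inclusion $\Pi_1\subset\Sigma_2$ is strict. Indeed, if $E\subset\N$ is computably enumerable and undecidable, then $\sum_{i\in E}2^{-i}$ is the limit of a nondecreasing computable sequence of rationals. If it were also $\Pi_1$, it would be computable and $E$ would be decidable.

The following upper bounds are well known \cite{hochman}.

\begin{lemma}\label{l:upper}
Every trace of a CA has $\Pi_1$ entropy. The entropy of a CA is $\Sigma_2$ or infinite, and it is finite in dimension one.
\end{lemma}
\begin{proof}
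One computes $\K_T(\tau_W(F))$ from $T$ and $W$ by running $F$ on all the patterns over the cells within distance $rT$ of $W$. Therefore $\entr{\tau_W(F)}$ is the infimum of a sequence of rationals computable from $W$. Letting $W$ run through the cubes $[-n,n]^d$ gives the second claim. In dimension one, $\K_T(\tau_W(F))\le|A|^{|W|+2rT}$, so $\entr F\le2r\log|A|$.
\qed\end{proof}

\section{Results}\label{s:results}

Hochman \cite{hochman} showed that for $d\ge3$, the entropies of $d$D CA form the set $(\R_+\cap\Sigma_2)\cup\{\infty\}$. For the two lower dimensions, Theorems~4 and~5 of \cite{gz} amount to three assertions:
\begin{enumerate}
\item[(a)] every nonnegative $\Pi_1$ number is the entropy of a 1D CA;
\item[(b)] every 1D CA has $\Pi_1$ entropy;
\item[(c)] the entropies of 2D CA form the set $(\R_+\cap\Sigma_2)\cup\{\infty\}$.
\end{enumerate}
Assertion (b) is deduced there from Theorem~3 of the same paper, according to which the entropy of a 1D CA is attained by one of its traces. That statement is given without proof and attributed to K.~K.~Park \cite{park}. Park's article concerns the measure-theoretic entropy of $\Z^2$-actions, and we claim nothing against it. For topological entropy, the situation is as follows.

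\begin{theorem}\label{t:1d}
A number is the entropy of a 1D CA if and only if it belongs to $\R_+\cap\Sigma_2$.
\end{theorem}

This contains (a). With Lemma~\ref{l:upper} and the fact that $\Pi_1\ne\Sigma_2$, it refutes both (b) and the statement from which (b) was derived.

\begin{corollary}\label{c:false}
There is a 1D CA whose entropy is not $\Pi_1$, and is therefore attained by none of its traces.
\end{corollary}

The same construction gives (c), as well as Hochman's theorem.

\begin{theorem}\label{t:2d}
For every $d\ge2$, the entropies of $d$D CA are the elements of $(\R_+\cap\Sigma_2)\cup\{\infty\}$.
\end{theorem}

\section{Construction}\label{s:constr}

Theorem~\ref{t:1d} will follow by rescaling from the next statement.

\begin{proposition}\label{p:main}
Let $\beta$ be a $\Sigma_2$ number with $0<\beta<1$. For every large enough integer $k$, some 1D CA has entropy $k(1+\beta)$.
\end{proposition}

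We fix $\beta$ and a nondecreasing sequence $\beta_n=\inf_mq_{n,m}$ converging to it, with $(q_{n,m})$ computable. Replacing $q_{n,m}$ by $\max(q_{n,m},0)$, we may assume that $0\le\beta_n<1$.

\subsection{Density encoding}

Let $I=\{\#,0,1,\bl\}$. A \dfn{wall} is a word $w\in\{0,1\}^n$, $n\in\N$. It defines a sequence $s\in I^\Z$ of \dfn{labels}: $s_j=\#$ for $j\le0$, $s_j=w_j$ for $1\le j\le n$, and $s_j=\bl$ for $j>n$. The \dfn{tape} of $w$ is the one-sided sequence
\[s_0\;s_1\;s_2^2\;s_3^4\;\cdots\;s_j^{2^{j-1}}\cdots,\]
where exponents denote repetition. For instance, the tape of $101$ is $\#\,1\,00\,1111\,\bl\bl\cdots$. Exactly $2^n$ letters precede the first $\bl$, and the proportion of $1$s among them is the \dfn{density}
\[\delta(w)=2^{-n}\sum_{j=1}^nw_j2^{j-1}.\]
Call $w$ \dfn{admissible} if $\delta(w)\le\beta_n$. The walls of length $n$ realize all the densities $i/2^n$ with $0\le i<2^n$, so
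\begin{equation}\label{e:sup}
\sup_{w\text{ admissible}}\delta(w)=\sup_n\frac{\lfloor2^n\beta_n\rfloor}{2^n}=\beta.
\end{equation}

Let $\mathcal M$ be a one-tape Turing machine which, given the tape of $w$, finds $n$ and $\delta(w)$ and then searches for an $m$ with $q_{n,m}<\delta(w)$. It halts if and only if $w$ is not admissible. We adopt the usual conventions. The head starts on $\#$ in a nonhalting state, never moves left from $\#$, and idles once it has halted. It writes on a second, initially empty track, so that the \dfn{input letter} of a square is never altered.

Let $\Gamma$ be the finite set of possible contents of a square: an input letter, a letter of the second track, and the state of the head if it is there. We regard $I$ as a subset of $\Gamma$, with empty second track and no head. A step of $\mathcal M$ is given by a local rule $g:\Gamma^3\to\Gamma$. We also apply $g$ to sequences with several heads, each of which makes its own step; what $g$ does when two heads land on the same square will not matter.

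Let $u_j\in\Gamma^{2^j}$ be the contents of the first $2^j$ squares after $j$ steps of $\mathcal M$ on the tape of $w$. The input letters of $u_j$ are the first $2^j$ letters of the tape, so $\#$ occurs among them only in first position. Note that $u_0$ is a single letter, which does not depend on $w$.

\begin{lemma}\label{l:tape}
The wall $w$ is admissible if and only if no $u_j$ contains a halting state. For $j\ge1$, the rule $g$ maps the periodic repetition of $u_{j-1}s_j^{2^{j-1}}$ to the periodic repetition of $u_j$.
\end{lemma}
\begin{proof}
Since $j<2^j$, the head stays within the first $2^j$ squares during the first $j$ steps. This gives the first claim. It also shows that after $j-1$ steps these squares hold $u_{j-1}s_j^{2^{j-1}}$, and that the next step keeps the head inside this word. In the periodic repetition, the copies therefore do not interact, and each becomes $u_j$.
\qed\end{proof}

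\subsection{Checking the density}

We run $\mathcal M$ sideways: cell $j$ will perform step $j$, and spell out $u_j$ over and over in time.

Each cell has a label $\ell\in I$, which never changes, and a \dfn{memory} $(a,b,c,e)\in\Gamma^3\times\{0,1\}$. A cell labeled $\#$ keeps its memory, and its \dfn{output} is always $u_0$. Any other cell has output $g(a,b,c)$, and is updated as follows:
\begin{enumerate}
\item it reads the output $v$ of its left neighbor;
\item it flips $e$ if the input letter of $v$ is $\#$;
\item it replaces $(a,b,c)$ by $(b,c,v)$ if now $e=1$, and by $(b,c,\ell)$ if now $e=0$.
\end{enumerate}
In the last step, we say that the cell \emph{stores} $v$ or $\ell$. It thus lets one period through and overwrites the next one with its own label.

\begin{lemma}\label{l:cascade}
Suppose that the labels are those of a wall $w$, and let the initial memories be arbitrary. For every $j\ge0$, from some time on, the memory of cell $j$ has period $2^j$ and its outputs spell $u_ju_ju_j\cdots$. Moreover, the initial memories can be chosen so that in every cell this periodic regime holds from time $0$ (possibly starting in the middle of $u_j$).
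\end{lemma}
\begin{proof}
Both claims are trivial for cell $0$, and we proceed by induction. From some time on, cell $j\ge1$ reads $u_{j-1}u_{j-1}\cdots$. It flips $e$ exactly at the first letter of each copy, so it alternately stores $u_{j-1}$ and $s_j^{2^{j-1}}$. As $a,b,c$ are the last three letters stored, the memory eventually has period $2^j$. The outputs then spell $u_ju_j\cdots$ by Lemma~\ref{l:tape}.

If cell $j-1$ is in its periodic regime from time $0$, restart cell $j$ with the memory that it would hold at a late time divisible by $2^j$. It is then in its periodic regime from time $0$ too.
\qed\end{proof}

\subsection{From density to entropy}

Fix any integer $k$ with $k\beta\ge\log|\Gamma|$; the alphabet $\Gamma$ does not depend on $k$. Give each cell also a \dfn{datum} in $\{0,\ldots,2^k-1\}$. At each step, a cell labeled $\#$ copies the datum of its left neighbor, a cell labeled $\bl$ copies that of its right neighbor, and the other cells keep theirs:
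\[
\underbrace{\cdots\ \#\ \#\ \#}_{\text{data}\ \longrightarrow}\quad
\underbrace{w_1\ \cdots\ w_n}_{\text{wall}}\quad
\underbrace{\bl\ \bl\ \bl\ \cdots}_{\longleftarrow\ \text{data}}
\]
The definition of our CA $F$ is completed by three kinds of errors:
\begin{description}
\item[(E1)] adjacent labels $0\#$, $1\#$, $\bl\#$, $\bl0$ or $\bl1$;
\item[(E2)] a cell whose output contains a halting state;
\item[(E3)] a cell labeled $\bl$ with a nonzero datum, whose left neighbor is not labeled $\bl$ and has an output with input letter different from $1$.
\end{description}

When the labels are those of a wall $w$ of length $n$, call a time \dfn{open} if the output of cell $n$ has input letter $1$. Avoiding (E3) then means that cell $n+1$ holds a nonzero datum only at open times. Once cell $n$ is in the periodic regime of Lemma~\ref{l:cascade}, the open times have period $2^n$ and density $\delta(w)$.

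\begin{proof}[of Proposition \ref{p:main}]
\emph{Lower bound.} Take the labels of an admissible wall $w$ of length $n$, and memories that are in their periodic regime from time $0$. Then (E1) does not occur, and neither does (E2), by Lemma~\ref{l:tape}. At time $t$, cells $0$ and $n+1$ hold the initial data of cells $-t$ and $n+1+t$. Choose the former freely. Choose the latter freely if $t$ is open, and equal to $0$ otherwise. All the resulting configurations are safe. When $2^n$ divides $T$, they show at least $2^{kT}2^{k\delta(w)T}$ words of length $T$ in the window $\{0,\ldots,n+1\}$. Hence $\entr F\ge k(1+\delta(w))$, and \eqref{e:sup} gives $\entr F\ge k(1+\beta)$.

\smallskip
\emph{Upper bound.} By \eqref{e:safe}, it suffices to bound the entropy of the column $y$ of a safe configuration in a window $W$.

\emph{Case 1: one of the labels $\#$, $\bl$ is absent from $W$.} Data then enter $W$ from at most one side. The next contents of $W$ are determined by its present contents, the output of the cell just to its left, and one entering datum. Therefore $\K_T(y)=O\big((2^k|\Gamma|)^T\big)$, and
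\[\entr y\le k+\log|\Gamma|\le k(1+\beta).\]

\emph{Case 2: both labels occur in $W$.} By (E1), after a translation, the labels are those of a wall $w$ of some length $n$, and $W$ contains $\{0,\ldots,n+1\}$. By Lemma~\ref{l:cascade}, every $u_j$ is eventually output. So $w$ is admissible, by (E2) and Lemma~\ref{l:tape}.

Consider $T$ consecutive letters of $y$, starting at any time $t$. The labels and memories in $W$ and the data of cells $1,\ldots,n$ form an eventually periodic sequence. There are thus boundedly many possibilities for their evolution from time $t$ on, and this evolution determines the open times. Every other datum in $W$ reaches cell $0$ or cell $n+1$ in fewer than $|W|$ steps. These data are therefore determined by the data of those two cells during $T+|W|$ steps. This amounts to $T+O(1)$ data for cell $0$ and, by (E3), to $\delta(w)T+O(1)$ data for cell $n+1$, with constants independent of $t$ and $T$. Hence $\K_T(y)=O\big(2^{k(1+\delta(w))T}\big)$, and
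\[\entr y\le k(1+\delta(w))\le k(1+\beta).\]
So $\entr F=k(1+\beta)$.
\qed\end{proof}

\begin{proof}[of Theorem \ref{t:1d}]
Lemma~\ref{l:upper} gives one direction, and the identity has entropy $0$. Let $\alpha>0$ be $\Sigma_2$. Choose a rational $q$ with $\alpha/2<q<\alpha$. Then $\beta=\alpha/q-1$ is a $\Sigma_2$ number with $0<\beta<1$. Write $q=k/N$, with positive integers $k,N$ and with $k$ large enough for Proposition~\ref{p:main}. Lemma~\ref{l:slow} then gives a 1D CA of entropy $k(1+\beta)/N=\alpha$.
\qed\end{proof}

\begin{remark}
The failure of Theorem~3 of \cite{gz} does not depend on uncomputability. Take $\beta_n=1/3$ for all $n$, and $k>3\log|\Gamma|$, so that $\entr F=4k/3$. A given window spans only finitely many walls, and the admissible ones have dyadic densities, strictly below $1/3$. By the two cases above and Lemma~\ref{l:orbit}, every trace has entropy strictly less than $4k/3$.
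\end{remark}

\section{The second dimension}\label{s:2d}

All the finite values are already available in dimension one, so it is enough to add a dimension without changing the entropy.

\begin{lemma}\label{l:lift}
If $F$ is a $d$D CA, then some $(d+1)$D CA has entropy $\entr F$.
\end{lemma}
\begin{proof}
Add two letters $\uparrow$ and $\downarrow$ to the alphabet $A$ of $F$, so that each cell has one of the three \emph{types} $\uparrow$, $A$, $\downarrow$. Call the sets $\Z^d\times\{m\}$ \emph{slices}. Arrows do not change, and a cell of type $A$ applies the rule of $F$ within its slice. It is an error for two adjacent cells of a slice to have different types. It is also an error for a cell and the one above it to have types other than
\[(\uparrow,\uparrow),\quad(\uparrow,A),\quad(A,\downarrow),\quad(\downarrow,\downarrow).\]
In a safe configuration, each slice has a single type, and at most one slice has type $A$. Each of its columns is thus constant, or is a column of $F$ padded with constant arrows. Conversely, any configuration of $F$, with $\uparrow$ everywhere below it and $\downarrow$ everywhere above it, is safe. Apply \eqref{e:safe} and Lemma~\ref{l:orbit}.
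\qed\end{proof}

\begin{proof}[of Theorem \ref{t:2d}]
Lemma~\ref{l:upper} gives one inclusion. Theorem~\ref{t:1d} and Lemma~\ref{l:lift} realize all of $\R_+\cap\Sigma_2$. Finally, the shift of $\{0,1\}^{\Z^d}$ by a unit vector has a trace of entropy $m^{d-1}$ in a cube of side $m$, so its entropy is infinite when $d\ge2$.
\qed\end{proof}

\section*{Conclusion}

The finite entropies of CA do not depend on the dimension; only the value $\infty$ separates dimension one from the others. The supremum over windows in the definition of entropy cannot be dropped, even on the line, and it accounts for the step from $\Pi_1$ to $\Sigma_2$. It also makes the construction easy, since the auxiliary computation needs to be controlled only in windows that span a wall.

Our automata rely on a spreading state and on information arriving from both sides. The method therefore says nothing about the entropies of one-sided, surjective or reversible CA. It would be interesting to know whether a reversible 1D CA can have an entropy that is not $\Pi_1$.

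\begin{thebibliography}{99}

\bibitem{chk}
Hurd, L.P., Kari, J., \v Culik, K.:
The topological entropy of cellular automata is uncomputable.
Ergodic Theory \& Dynamical Systems \textbf{12}(2) (1992) 255--265

\bibitem{hm}
Hochman, M., Meyerovitch, T.:
A characterization of the entropies of multidimensional shifts of finite type.
Annals of Mathematics \textbf{171}(3) (2010) 2011--2038

\bibitem{hochman}
Hochman, M.:
On the dynamics and recursive properties of multidimensional symbolic systems.
Inventiones Mathematicae \textbf{176}(1) (2009) 131--167

\bibitem{gz}
Guillon, P., Zinoviadis, C.:
Densities and entropies in cellular automata.
arXiv:1204.0949 (2012). Theorem numbers refer to this version.

\bibitem{robinson}
Robinson, R.M.:
Undecidability and nonperiodicity for tilings of the plane.
Inventiones Mathematicae \textbf{12}(3) (1971) 177--209

\bibitem{kari}
Kari, J.:
The nilpotency problem of one-dimensional cellular automata.
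SIAM Journal on Computing \textbf{21}(3) (1992) 571--586

\bibitem{gacs}
G\'acs, P.:
Reliable cellular automata with self-organization.
Journal of Statistical Physics \textbf{103} (2001) 45--267

\bibitem{torma}
T\"orm\"a, I.:
Fixed point constructions in tilings and cellular automata.
arXiv:2105.00443 (2021)

\bibitem{cdkm}
Castronuovo, N., Dennunzio, A., Kari, J., Margara, L.:
Topological entropy of group cellular automata is effectively computable.
arXiv:2611.16746 (2026)

\bibitem{meyerovitch}
Meyerovitch, T.:
Finite entropy for multidimensional cellular automata.
Ergodic Theory \& Dynamical Systems \textbf{28} (2008) 1243--1260

\bibitem{ds}
Durrett, R., Steif, J.E.:
Some rigorous results for the Greenberg--Hastings model.
Journal of Theoretical Probability \textbf{4} (1991) 669--690

\bibitem{kru}
Kesseb\"ohmer, M., Rademacher, J.D.M., Ulbrich, D.:
Dynamics and topological entropy of 1D Greenberg--Hastings cellular automata.
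arXiv:1903.02459 (2019)

\bibitem{kari96}
Kari, J.:
A small aperiodic set of Wang tiles.
Discrete Mathematics \textbf{160} (1996) 259--264

\bibitem{walters}
Walters, P.:
An Introduction to Ergodic Theory.
Graduate Texts in Mathematics 79, Springer (1982)

\bibitem{zw}
Zheng, X., Weihrauch, K.:
The arithmetical hierarchy of real numbers.
In: MFCS'99. Volume 1672 of LNCS, Springer (1999) 23--33

\bibitem{park}
Park, K.K.:
Entropy of a skew product with a $\Z^2$-action.
Pacific Journal of Mathematics \textbf{172}(1) (1996) 227--241

\end{thebibliography}

\end{document}
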